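\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\SKR}{\mathrm{SKR}}

\begin{document}

\title{Full MIMO Gain for One- and Two-Way DV-QKD over FSO Channels without Precoding or Combining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies discrete-variable quantum key distribution (DV-QKD) with laser pulses and threshold detectors over a multiple-input multiple-output (MIMO) free-space optical (FSO) link. Existing schemes obtain the MIMO gain by diagonalizing the turbulent channel optically and in real time. We prove that this is unnecessary. In our protocol no optical element depends on the channel matrix, which is used only in post-processing and may be reported by the eavesdropper. For every such matrix, we derive an explicit asymptotic secret key rate against general attacks. At high loss it is proportional to the sum of all eigenchannel transmissivities, however strong the crosstalk. With sixteen time--polarization modes and ideal reconciliation, it is at least $1.28$ times the rate of efficient decoy-state BB84 on perfectly diagonalized channels at $1.5\%$ optical error, and $3.6$ times that rate as the error vanishes. With more modes, the noiseless rate approaches half of the capacity under instantaneous channel knowledge. A two-way version doubles the rate.
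\end{abstract}

\section{Introduction}
Free-space optical (FSO) links can carry quantum key distribution (QKD) to platforms that fiber cannot reach. Their secret key rate (SKR) per optical mode is limited by loss \cite{plob}, which motivates multiple-input multiple-output (MIMO) terminals. The atmosphere, however, mixes the spatial modes in a rapidly changing way. This is a particular obstacle for discrete-variable QKD (DV-QKD), because a threshold detector records no field amplitude that could be equalized afterwards.

Two approaches have been taken. In \cite{bash,he}, decoy-state BB84 \cite{ma} is run on several fixed beams, and crosstalk acts as noise. Kumar, Dash, and Alexandropoulos \cite{kumar} instead use the singular value decomposition (SVD) of the channel. They sum the decoy-state rates of BB84, or of the two-way LM05 protocol \cite{shaari}, over the eigenchannels under a photon-number-splitting attack. Their later work on entanglement swapping also uses eigenchannels \cite{kumar2}. This requires an optical precoder and combiner that track the turbulence, and hence channel state information (CSI) before each transmission. For continuous-variable receivers, crosstalk can be removed in post-processing \cite{kovalenko,sahu}, and a gain equal to the product of the aperture numbers was conjectured in \cite{ghalaii}.

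To our knowledge, no corresponding result is known for threshold detectors. We obtain one from Gaussian modulation and reverse reconciliation \cite{grosshans}. The closest single-link precursor is the sifting-less protocol of Grazioso and Grosshans \cite{grazioso}, who showed for error-free polarization qubits that reverse reconciliation extracts key from multi-photon pulses. The contributions are the following.
\begin{itemize}
\item For every channel matrix, we prove that the receive apertures simultaneously attain the rates that each would have, under our protocol, with a perfect beamformer of its own. No precoder or combiner is used. Security holds against general attacks, even if the eavesdropper chooses the CSI after seeing the light.
\item We bound this rate in closed form, including optical errors and dark counts, and show that crosstalk does not enter the quantum bit error rate (QBER).
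\item We give a two-way version whose SKR is linear in the transmissivity, whereas that of LM05 is quadratic.
\end{itemize}
Evaluating the bounds shows that they can also exceed the decoy-state rates obtained \emph{with} perfect SVD processing.

\textit{Notations}: $\E$ is expectation, $[a]^+=\max\{a,0\}$, and $\|\cdot\|_F$ is the Frobenius norm. $\psi$ is the digamma function and $H_2$ the binary entropy in bits. Other entropies are in nats. $\mathrm{NB}(r,x)$ is the law $\Pr[m]=\frac{\Gamma(m+r)}{m!\,\Gamma(r)}(1-x)^rx^m$, $m\ge0$.

\section{System and Channel Models}
Alice has $N_T$ apertures fed by one laser. Bob has $N_R$ apertures, each collecting one spatial mode. A \emph{block} consists of $d/2$ time slots in two polarizations, giving $d\ge2$ modes per aperture. All $d$ modes see the same matrix $\Hm\in\mathbb{C}^{N_R\times N_T}$, with $\|\Hm\|\le1$. It includes diffraction, pointing error, absorption, turbulence, and the common detection efficiency $\eta_d$. Across blocks, $\Hm$ is any stationary ergodic process.

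The eigenchannel power transmissivities $T_1,\ldots,T_{r_H}$ are the nonzero eigenvalues of $\Hm\Hm^\dagger$. All comparisons with \cite{kumar} are made at equal $T_i$. Write row $j$ of $\Hm$ as $\sqrt{\tau_j}\,\mathbf{u}_j$ with $\|\mathbf{u}_j\|=1$. The $\mathbf{u}_j$ need not be orthogonal or even distinct, but always
\begin{equation}
\sum_{j=1}^{N_R}\tau_j=\|\Hm\|_F^2=\sum_{i=1}^{r_H}T_i .
\label{trace}
\end{equation}

With probability $p\in(0,1/2]$, the $d$ modes at an aperture are scrambled by a Haar-random unitary. We set
\begin{equation}
v=1-p,\qquad c=1-1/d,\qquad e_{\det}=cp ,
\end{equation}
so that $e_{\det}$ is the probability that a photon reaches a wrong detector. Each mode independently has a dark count with probability $y_0=Y_0/2$, where $Y_0$ is the background rate per slot. The matrix $\Hm$ is measured with classical pilots and reported after the quantum transmission. As in \cite{kumar}, the honest CSI is exact and its cost is neglected.

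This model describes only the honest link. For security, Eve receives all of Alice's light and processes all blocks jointly. She then supplies Bob's light, his dark-count patterns, and the CSI report. Alice's source, Bob's passive optics and memoryless threshold detectors, and their private random choices are trusted. The public channel is authenticated. An SKR, in bits per time slot, is \emph{achievable} if, as the number $M$ of blocks grows, the composable secrecy and correctness errors vanish uniformly over attacks and the honest abort probability vanishes.

\section{One-Way DV-QKD MIMO FSO System}
\subsection{One-Way Protocol}
The protocol has an intensity $\mu>0$, a test probability $q$, and an attenuation parameter $\zeta\in(0,1)$.

\textit{i) Transmission.} In each block, Alice draws $\boldsymbol\alpha\in\mathbb{C}^{N_T\times d}$ with independent $\mathcal{CN}(0,\mu)$ entries and sends the coherent state $\ket{\boldsymbol\alpha}$.

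\textit{ii) Detection.} With probability $1-q$, Bob chooses a key block. He sets $Z_j=y$ if mode $y$ alone clicks at aperture $j$, and $Z_j=\varnothing$ otherwise. With probability $q$, he chooses a test block. At each aperture he then picks a mode $w$ uniformly from the $d^2$ vectors $\ket y$, $(\ket y+\ket{y'})/\sqrt2$, and $(\ket y+\mathrm{i}\ket{y'})/\sqrt2$, $y<y'$. With probability $1/2$ he removes a fraction $\zeta$ of the light in mode $w$. He records whether any detector of that aperture clicks. For $d=2$, this is a six-state analyzer with an attenuator.

\textit{iii) Testing.} Once the transmission is over and the report is fixed, Alice computes $\boldsymbol\beta_j=\mathbf{u}_j\boldsymbol\alpha\in\mathbb{C}^d$. Aperture $j$ is \emph{active} in a block if the reported $\tau_j$ has $R(\tau_j)>0$, with $R$ given in \eqref{R}. Otherwise its data are discarded and $Z_j=\varnothing$. Bob announces his test data and the positions where $Z_j\neq\varnothing$. Alice announces only whether the test \eqref{accept} passes.

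\textit{iv) Key extraction.} Bob sends a hash of his symbols, from which Alice recovers them using the $\boldsymbol\beta_j$. They verify agreement and apply privacy amplification.

Alice never announces a basis. This matters because the $\boldsymbol\beta_j$ are correlated, so an announcement about one aperture would leak information about the others.

\subsection{Analysis of QBER and SKR}
Before scrambling, aperture $j$ receives the pure state $\ket{\sqrt{\tau_j}\boldsymbol\beta_j}$, which Alice knows. A received photon is therefore orthogonal to her prediction with probability $e_{\det}$. This is the optical QBER, and it does not depend on $\Hm$.

The main result is that, for all $N_T$, $N_R$, and channel laws, the following rate is achievable against general attacks:
\begin{equation}
\boxed{\;\SKR^{\text{1-way}}=\frac{2}{d\ln2}\sum_{j=1}^{N_R}\E\big[[R(\tau_j)]^+\big]\;}
\label{main}
\end{equation}
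where
\begin{equation}
R(\tau)=Q_1\,\E[G_n]-(Q-Q_1)\ln(2d).
\label{R}
\end{equation}
Here $Q$ is the single-click probability, and $Q_1$ is the probability of one arriving photon and no dark count. With $\pi_0=(1-y_0)/(1+\mu\tau)$,
\begin{equation}
Q=d(1-\pi_0)\pi_0^{d-1},\qquad Q_1=\frac{d\mu\tau\,\pi_0^d}{1+\mu\tau}.
\label{Q}
\end{equation}
The mean in \eqref{R} is over $n-1\sim\mathrm{NB}(d+1,x)$, with $x=(1-\tau)\mu/(1+\mu)$, and
\begin{align}
G_n&=C_n-\ln d+\E\,\phi(dU),\label{G}\\
C_n&=\omega_n\phi(1/\omega_n)+(1-\omega_n)\phi(0)-\E\,\phi(dk/n).\label{C}
\end{align}
In these expressions $\phi(t)=(vt+p)\ln(vt+p)$, $\omega_n=n/(d(n+d-1))$, and $U\sim\mathrm{Beta}(1,d-1)$. The variable $k$ is one entry of a uniformly random $d$-tuple of non-negative integers with sum $n$.

Steps 1--5 below prove \eqref{main}. Step 6 gives a closed form.

\subsubsection{A virtual beamformer for each aperture}
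Alice's source is equivalent to preparing $N_Td$ identical two-mode squeezed vacua and heterodyning the retained modes \cite{virtual}. This measurement can be postponed until the report is fixed. Heterodyning is covariant under passive mode transformations. Hence $\boldsymbol\beta_j$ is, up to conjugation and scaling, the heterodyne outcome of the $d$ retained modes $A_j$ obtained by combining the apertures with weights $\mathbf{u}_j^*$. Let $B_j$ be the light and the dark-count pattern at aperture $j$.

The source state is invariant under a unitary on the signal modes together with its conjugate on the retained modes. On the honest link, $A_jB_j$ therefore consists of $d$ squeezed pairs, one half of which undergoes loss $\tau=\tau_j$ and scrambling. Bob's modes are independent and thermal with mean $\mu\tau$, which gives \eqref{Q}.

Let $\mathcal S_n$ be the $n$-photon space of $A_j$, of dimension $D_n=\binom{n+d-1}{n}$. Let $\mathcal B\cong\mathbb{C}^d$ be the subspace of $B_j$ with one photon and no dark count. The honest state is block diagonal in the two photon numbers, and $\mathcal S_n\otimes\mathcal B$ has probability
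\[
(1-y_0)^d\,\frac{D_n\mu^n}{(1+\mu)^{n+d}}\,n\tau(1-\tau)^{n-1}.
\]
This equals $Q_1$ times the $\mathrm{NB}(d+1,x)$ probability of $n-1$.

If the lost photons have occupation vector $\mathbf m$, the unscrambled state is proportional to
\[
\textstyle\sum_y\sqrt{m_y+1}\,\ket{\mathbf m+\mathbf 1_y}\ket y ,
\]
where $\mathbf 1_y$ is the $y$-th unit vector. These $D_{n-1}$ vectors are orthogonal and have equal norm. Let $\Omega_n$ project onto their span, which is a fraction $D_{n-1}/(dD_n)=\omega_n$ of the space. Including scrambling, the normalized state $\sigma_n$ on $\mathcal S_n\otimes\mathcal B$ and its version $\bar\sigma_n$ dephased in $y$ satisfy
\begin{align}
dD_n\sigma_n&=v\,\Omega_n/\omega_n+pI,\nonumber\\
dD_n\bar\sigma_n&=\textstyle\sum_{\mathbf k,y}(v\,dk_y/n+p)\proj{\mathbf k,y}.
\end{align}
Their spectra give $\operatorname{tr}\sigma_n(\ln\sigma_n-\ln\bar\sigma_n)=C_n$. In particular, $C_n\ge0$.

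Fix a cutoff $n_0$ and define two finite-rank observables,
\begin{equation}
K^{(1)}=\bigoplus_{n=1}^{n_0}\ln(dD_n\sigma_n),\quad
K^{(2)}=\bigoplus_{n=1}^{n_0}\ln(dD_n\bar\sigma_n),
\end{equation}
both zero on the rest of $A_jB_j$. Their difference is the tangent to the relative-entropy key formula used in \cite{winick}. Let $P_y$, $y\in\{\varnothing,1,\ldots,d\}$, be the projectors of Bob's key measurement. On $\mathcal B$ they act as $\proj y$, with $P_\varnothing=0$. Thus $K^{(1)}$ commutes with $P_\varnothing$, $K^{(2)}$ commutes with every $P_y$, and
\begin{equation}
P_y\,e^{K^{(1)}}P_y=P_y\,e^{K^{(2)}}.
\label{pinch}
\end{equation}
Set both observables to zero in inactive blocks. Their honest means $m_j^{(i)}$ then satisfy, by monotone convergence,
\begin{equation}
\lim_{n_0\to\infty}\big(m_j^{(1)}-m_j^{(2)}\big)
=\E\big[1_{\{R(\tau_j)>0\}}Q_1\,\E[C_n]\big].
\label{means}
\end{equation}

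\subsubsection{Estimating the observables}
For every $\epsilon>0$ and small enough $\zeta$, we construct bounded scores $s^{(i)}$ of the test data whose means are within $\epsilon$ of $\langle K^{(i)}\rangle$ in \emph{every} state of $A_jB_j$. This uniformity is needed because Eve can bias the state of $A_j$ through her choice of $\mathbf{u}_j$. The construction combines detector decoys \cite{moroder} with bounded heterodyne estimators, as in \cite{matsuura}.

The projectors $\proj w$ span the Hermitian matrices on $\mathcal B$. Hence $K^{(i)}=\sum_wL_w\otimes\proj w$ with $L_w$ Hermitian and of finite rank. A trace-class operator with zero mean in all coherent states is zero. By the Hahn--Banach theorem, coherent-state projectors therefore span a norm-dense subspace of the compact operators. Each such projector is the norm limit of its averages over small balls in phase space. So $L_w$ is approximated in norm by the operator $\hat f_w$ representing the heterodyne mean of some bounded real function $f_w(\boldsymbol\beta_j)$.

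Bob's no-click operator is supported on the pattern without dark counts. There it is $\proj0$ without attenuation, and $\sum_{b\ge0}\zeta^b\proj{b_w}$ with attenuation, where $\ket{b_w}$ has $b$ photons, all in mode $w$. Let the score be zero after a click and $\pm2d^2f_w(\boldsymbol\beta_j)/\zeta$ otherwise, with the plus sign when the attenuator was used. Its mean is that of
\[
\textstyle\sum_w\hat f_w\otimes\sum_{b\ge1}\zeta^{b-1}\proj{b_w}.
\]
Each second factor is within $\zeta$ of $\proj w$ in norm, which proves the claim.

Let $S_j^{(i)}$ be $(1-q)/q$ times the sum of the scores over the active test blocks. Alice accepts if
\begin{equation}
\big|S_j^{(i)}/M-(1-q)m_j^{(i)}\big|\le2\epsilon\quad\text{for all }i,j.
\label{accept}
\end{equation}
By the ergodic theorem, the honest link passes with probability tending to one.

\subsubsection{Secrecy of one aperture}
Fix $j$ and any attack. Let $X^{(i)}$ be the sum of $K^{(i)}$ over the key blocks. For one value of $i$, condition on the report and imagine processing the blocks in order, measuring $K^{(i)}$ in each key block. The choice between test and key is independent of the state of the current block given the past. The increments of $S_j^{(i)}-X^{(i)}$ are thus bounded and have conditional mean at most $\epsilon$ in modulus. Azuma's inequality gives
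\begin{equation}
\Pr\big[|S_j^{(i)}-X^{(i)}|>2\epsilon M\big]\le\delta=2e^{-c_0M},
\label{azuma}
\end{equation}
with $c_0>0$ independent of the attack.

If the acceptance probability is below $\sqrt\delta$, the protocol is already $\sqrt\delta$-secret. Otherwise, let $\ket\Psi$ purify the state conditioned on acceptance, after the announcements but before the symbols are read. Give Eve all of it except the systems $A_jB_j$ of the key blocks and one copy of the public data. In particular, she receives all other apertures. Put
\begin{align*}
\theta_1&=M\big((1-q)m_j^{(1)}-4\epsilon\big),\\
\theta_2&=M\big((1-q)m_j^{(2)}+4\epsilon\big).
\end{align*}
Let $\Pi_1$ and $\Pi_2$ be the spectral projectors of $X^{(1)}\ge\theta_1$ and $X^{(2)}\le\theta_2$. Both commute with the measurement of the announced click positions. By \eqref{accept} and \eqref{azuma}, $\|(I-\Pi_i)\Psi\|^2\le\sqrt\delta$. Hence $\Psi'=\Pi_2\Pi_1\Psi$ is within $2\delta^{1/4}$ of $\Psi$ in norm, and within $2\delta^{1/8}$ in purified distance.

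Let $P_{\mathbf y}$ be the projector of an outcome string $\mathbf y$. Using $\Pi_1\le e^{X^{(1)}-\theta_1}$ and applying \eqref{pinch} in each block,
\begin{equation}
\Pi_2P_{\mathbf y}\Pi_1P_{\mathbf y}\Pi_2
\le e^{-\theta_1}\Pi_2P_{\mathbf y}e^{X^{(2)}}\le e^{\theta_2-\theta_1}I .
\end{equation}
Thus $\|P_{\mathbf y}\Pi_2\Pi_1\|^2\le e^{\theta_2-\theta_1}$. For any measurement $\{F_{\mathbf y}\}$ of Eve, her guessing probability on $\Psi'$ is
\[
\sum_{\mathbf y}\langle\Psi|\Pi_1\Pi_2P_{\mathbf y}\Pi_2\Pi_1\otimes F_{\mathbf y}\ket\Psi\le e^{\theta_2-\theta_1}.
\]
Min-entropy is minus the logarithm of the optimal guessing probability \cite{krs}. For large $M$, the string $\mathbf Z_j$ of aperture $j$ therefore satisfies
\begin{equation}
H_{\min}^{1/M}\big(\mathbf Z_j\,\big|\,E,(\mathbf Z_l)_{l\ne j}\big)\ge\theta_1-\theta_2 ,
\label{single}
\end{equation}
where $E$ is Eve's actual system, including the public data.

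\subsubsection{Adding the apertures}
The systems $A_j$ overlap, and the virtual measurements for different $j$ need not commute. However, \eqref{single} concerns only the actual state of Bob's strings and $E$, so it holds for all $j$ together. The chain rule \cite{vitanov} gives
\[
H_{\min}^{4\eta}(ZZ'|E)\ge H_{\min}^{\eta}(Z|Z'E)+H_{\min}^{\eta}(Z'|E)-\ln\tfrac{2}{\eta^2}.
\]
Apply it $N_R-1$ times. The joint string then has min-entropy, with smoothing $4^{N_R}/M$, at least
\begin{equation}
M\sum_j\big((1-q)(m_j^{(1)}-m_j^{(2)})-8\epsilon\big)-O(\ln M).
\label{joint}
\end{equation}

\subsubsection{Reconciliation}
Alice assigns symbol $y$ the probability $vU_y+p/d$, where $U_y=|\beta_{j,y}|^2/\|\boldsymbol\beta_j\|^2$. Call minus its logarithm the cost. On the honest link, the direction of $\boldsymbol\beta_j$ is uniform and independent of its norm, so $U_y\sim\mathrm{Beta}(1,d-1)$. For one photon and no dark count, her assignment is the true law, and the mean cost is $\ln d-\E\phi(dU)$.

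In any other single-click event, all $b\ge0$ arriving photons are in the clicked mode $y$. Conditionally, $U_y$ is $\mathrm{Beta}(1+b,d-1)$ without scrambling and $\mathrm{Beta}(1,d-1)$ with it. In both cases $\E[-\ln U_y]\le\psi(d)-\psi(1)\le\ln(2d)$. By convexity the cost is at most $-v\ln U_y+p\ln d$, so its mean is at most $\ln(2d)$. The mean cost per active aperture and key block is thus at most
\begin{equation}
Q_1\big(\ln d-\E\phi(dU)\big)+(Q-Q_1)\ln(2d).
\label{leak}
\end{equation}

At most $e^{\ell}$ strings have total cost at most $\ell$. By the ergodic theorem, a two-universal hash that exceeds the expected total cost by $2\epsilon M$ nats lets Alice decode with vanishing honest failure probability. A further hash of $\lceil\sqrt M\rceil$ bits ensures correctness under any attack. Subtract both lengths from \eqref{joint} and apply the leftover hash lemma \cite{renner}. Letting first $M\to\infty$ and then $\epsilon,q\to0$ and $n_0\to\infty$, equations \eqref{means} and \eqref{leak} yield \eqref{main}. \hfill$\blacksquare$

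\subsubsection{Closed form}
With $a=1-c(1-x)$, we show that $\E[G_n]\ge\Lambda(x)$, where
\begin{align}
\Lambda(x)={}&v\Big[\frac{c(1-x)}2+\frac{(1-x)^2\ln(1-x)}{12x}\Big]+\ln v\nonumber\\
&-p\big[\ln d-\psi(2)+ca\big(1-\ln(pa)\big)\big].
\label{Lambda}
\end{align}

Let $G_n^0$ be \eqref{G} at $p=0$. Since $\E[dU\ln U]=\psi(2)-\psi(d+1)$,
\[
G_n^0=\ln(n+d-1)-\E\ln k'+\psi(2)-\psi(d+1),
\]
where $k'$ has the law of $k$ reweighted by $dk/n$. After averaging over $n$, the reweighted tuple $\mathbf k$ has probability proportional to $k_1x^{k_1+\cdots+k_d}$. Hence $k'-1\sim\mathrm{NB}(2,x)$.

For $m\sim\mathrm{NB}(r,x)$, differentiating the normalization in $r$ gives $\E\psi(m+r)=\psi(r)-\ln(1-x)$. Direct summation gives $\E[1/(m+r-1)]=(1-x)/(r-1)$. Writing $\vartheta(t)=\psi(t+1)-\ln t$, the first identity yields
\[
\E[G_n^0]=\E\,\vartheta(k')-\E\,\vartheta(n+d-1).
\]
Now use the standard bounds $\frac1{2t}-\frac1{12t^2}\le\vartheta(t)\le\frac1{2t}$, the second identity, and $\E[1/k'^2]=-(1-x)^2\ln(1-x)/x$. They show that $\E[G_n^0]$ is at least the first bracket of \eqref{Lambda}.

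To include noise, write $\phi(t)=vt\ln(vt)+\rho(t)$. Then $\rho(0)=p\ln p$, and the mean value theorem gives
\[
p\big(1+\ln(vt)\big)\le\rho(t)\le p\big(1+\ln(vt+p)\big),\quad t>0.
\]
The three distributions over which $\phi$ is averaged in \eqref{G} and \eqref{C} all have mean one. Therefore
\begin{align*}
G_n={}&vG_n^0+v\ln v-p\ln d+\omega_n\rho(1/\omega_n)\\
&+(1-\omega_n)p\ln p-\E\rho(dk/n)+\E\rho(dU).
\end{align*}
Let $a_n=\Pr[k\ge1]=d\omega_n$. We have
\begin{align*}
\rho(1/\omega_n)&\ge p(1-\ln a_n),\\
\E\rho(dk/n)&\le(1-a_n)p\ln p+a_np(1-\ln a_n),\\
\E\rho(dU)&\ge p(\psi(2)+\ln v).
\end{align*}
The first line uses $vd\ge1$. The second uses Jensen's inequality and $\E[v\,dk/n+p\mid k\ge1]\le1/a_n$. The third uses $\E\ln(dU)\ge\psi(1)$. Substitution gives
\[
G_n\ge vG_n^0+\ln v-p\big[\ln d-\psi(2)+ca_n(1-\ln(pa_n))\big].
\]
The bracket is concave in $a_n$, and $\E a_n=a$. Jensen's inequality proves \eqref{Lambda}. \hfill$\blacksquare$

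For the high-loss behavior, let $\Hm=\sqrt\eta\,\Hm_0$ and $y_0=0$. Then $Q_1=d\mu\tau+O(\tau^2)$ and $Q-Q_1=O(\tau^2)$. By \eqref{trace}, \eqref{main}, and Fatou's lemma,
\begin{equation}
\liminf_{\eta\to0}\frac{\SKR^{\text{1-way}}}{\E\sum_iT_i}\ge\kappa
=\frac{2\mu}{\ln2}\,\Lambda\Big(\frac{\mu}{1+\mu}\Big).
\label{kappa}
\end{equation}
Every eigenchannel thus contributes, although none is ever addressed optically. Letting $p\to0$ and then $\mu\to\infty$ gives
\begin{equation}
\kappa\to(1-1/d)/\ln2 .
\label{limit}
\end{equation}
For comparison, the secret key capacity of parallel pure-loss modes is the sum of $-\log_2(1-T)$ over the modes \cite{plob}. Even with instantaneous CSI and arbitrary quantum devices, the noiseless link yields at most $-2\sum_i\log_2(1-T_i)$ bits per slot, or $(2/\ln2)\sum_iT_i$ to first order. The rate \eqref{limit} is a fraction $(1-1/d)/2$ of this.

\section{Two-Way DV-QKD MIMO FSO System}
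\subsection{Two-Way Protocol}
Suppose that both terminals have lasers and detectors, as in \cite{kumar}, and that each aperture can send and receive. LM05 uses the forward and backward passes for one photon, which must survive both. We instead use them for two independent runs of the protocol of Section III, one in each direction, and concatenate the keys.

\subsection{Analysis of QBER and SKR}
By reciprocity, the honest backward matrix is $\Hm^{\mathsf T}$. Its squared row norms are the squared column norms $\tau'_l$ of $\Hm$. The optical QBER is $e_{\det}$ in each direction, and the security errors of the two runs add by composability. Applying \eqref{main} twice shows that
\begin{equation}
\SKR^{\text{2-way}}=\frac{2}{d\ln2}\,\E\Big[\sum_{j}[R(\tau_j)]^++\sum_{l}[R(\tau'_l)]^+\Big]
\label{two}
\end{equation}
is achievable per round-trip slot. Since $\sum_l\tau'_l=\sum_iT_i$, its high-loss coefficient is at least $2\kappa$. The LM05 rate of \cite{kumar} is instead governed by $p_mT_i^2/\eta_d$, where $p_m$ is the message-mode probability. Its first-order coefficient is therefore zero.

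\section{Numerical Results and Discussion}
All numbers below are direct evaluations of the stated formulas, with reconciliation at the Shannon limit for every protocol. No simulation was performed.

\begin{table}[t]
\caption{High-loss SKR per slot, divided by $\sum_iT_i$ ($Y_0=0$)}
\label{tab}
\centering
\begin{tabular}{lcccc}
\hline
 & Needs & \multicolumn{3}{c}{$e_{\det}$}\\
Protocol & SVD & $1.5\%$ & $0.5\%$ & $\to0$\\
\hline
BB84 as in \cite{kumar} & yes & 0.107 & 0.133 & 0.152\\
Efficient BB84 & yes & 0.230 & 0.308 & 0.368\\
Efficient six-state & yes & 0.242 & 0.314 & 0.368\\
Best qudit dimension & yes & 0.294 & 0.350 & 0.389\\
\hline
Bound \eqref{kappa}, $d=2$ & no & 0.043 & 0.185 & 0.721\\
Bound \eqref{kappa}, $d=16$ & no & 0.295 & 0.574 & 1.352\\
\hline
\end{tabular}
\end{table}

Table \ref{tab} compares \eqref{kappa} with decoy-state protocols that have perfect SVD processing, infinitely many decoys, and standard one-way post-processing. The first row uses the sifting factor $1/2$ and signal intensity $0.5$ of \cite{kumar}. The next three have no sifting loss and equal
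\[
\tfrac2d\max_{\mu_s}\mu_s\big[e^{-\mu_s}C-H_2(e_{\det})-e_{\det}\log_2(d-1)\big].
\]
Here $C=1-H_2(e_{\det})$ for BB84, and $C=C_1/\ln2$ for the six-state protocol and its tomographic qudit extension \cite{sheridan}, whose best dimension is three. In the first two numerical columns, our bound uses $\mu=0.5,\,1.5$ for $d=2$ and $\mu=1,\,2$ for $d=16$. The last column is \eqref{limit}. At $1.5\%$ error, the $d=16$ bound is clearly above the qubit protocols and level with the best qudit protocol. At the lower error rates it is well above all of them.

The gap is larger when CSI is not available in time for precoding. Suppose that the entries of $\Hm$ have mean power $t$ and independent uniform phases. Any fixed transmit beam then has mean transmissivity $N_Rt$, so decoy-state BB84 on it gives at most $N_Rt/e$. Sending independent BB84 streams to the same detectors does not help when they mix strongly: $K\ge2$ equally strong streams cause a QBER of $(1-1/K)/2\ge25\%$. In contrast, \eqref{kappa} gives $\kappa N_TN_Rt$. The gain over the fixed beam is at least $e\kappa N_T$, which grows without bound, also for $d=2$. This is a threshold-detector counterpart of the product gain conjectured in \cite{ghalaii}.

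For finite loss, take the parameters of \cite{kumar}: $e_{\det}=0.015$, $Y_0=1.6\times10^{-5}$, and $T_i\le\eta_d=0.12$. Let $d=16$, $\mu=1$, and $0.002\le\tau\le0.004$. Then $\Lambda(x)\ge\Lambda(1/2)>0.1025$, $(Q-Q_1)/Q_1<0.00602$, and $Q_1>0.934\,d\tau$. Hence
\[
\frac{2R(\tau)}{d\ln2}\ge\frac{1.868\,\tau}{\ln2}\,(0.1025-0.00602\ln32)>0.219\,\tau .
\]
A stronger aperture can be brought into this range by splitting its light equally among $\lfloor\tau_j/0.002\rfloor\le60$ analyzers, each with its own dark counts. This only repeats a row of $\Hm$, which \eqref{main} allows. So for any fixed channel whose squared row and column norms are at least $0.002$, with splitters sized for those norms,
\[
\SKR^{\text{1-way}}\ge0.219\sum_iT_i,\quad \SKR^{\text{2-way}}\ge0.438\sum_iT_i .
\]

To compare, insert the exact photon-number yields and error rates into the expressions of \cite{kumar}. For a one-way or round-trip transmissivity $T\le0.12$, the $n$-photon yield is at most $nT+Y_0$, the signal gain is at least $0.485\,T$, and all error rates are at least $e_{\det}$. Each eigenchannel then gives at most $0.1074\,T_i+0.135\,Y_0$ for BB84 and $0.363\,T_i+0.348\,Y_0$ for LM05. Since $r_HY_0\le0.008\sum_iT_i$, the totals are at most $0.109\sum_iT_i$ and $0.366\sum_iT_i$. Throughout this range, \eqref{main} is more than twice the former and \eqref{two} exceeds the latter.

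These results have practical limits. They are asymptotic, and the scores of Step 2 are not optimized for finite keys. For $d>2$, the tests need time-bin interferometry, whose error is counted within $e_{\det}$, as it is for the qudit benchmark. Reconciliation must also be very close to the Shannon limit. For $d=16$ at $1.5\%$ error, the syndrome is about $3.5$ bits per click and the guaranteed key about $0.15$ bits, so a $3\%$ syndrome overhead would remove most of the key.

\section{Conclusion}
DV-QKD over a MIMO FSO link needs neither an optical precoder nor a combiner to obtain the full MIMO gain at high loss. With Gaussian-modulated laser pulses, Alice can select a beam for each receive aperture after the transmission. The resulting key rates add against general attacks, even when these beams overlap and the channel report is untrusted. Efficient finite-key estimators and reconciliation codes remain to be designed.

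\begin{thebibliography}{99}
\bibitem{plob} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, ``Fundamental limits of repeaterless quantum communications,'' \emph{Nat. Commun.}, vol. 8, 15043, 2017.
\bibitem{bash} B. A. Bash, N. Chandrasekaran, J. H. Shapiro, and S. Guha, ``Quantum key distribution using multiple Gaussian focused beams,'' arXiv:1604.08582.
\bibitem{he} W. He, S. Guha, J. H. Shapiro, and B. A. Bash, ``Performance analysis of free-space quantum key distribution using multiple spatial modes,'' arXiv:2105.01858.
\bibitem{ma} X. Ma, B. Qi, Y. Zhao, and H.-K. Lo, ``Practical decoy state for quantum key distribution,'' \emph{Phys. Rev. A}, vol. 72, 012326, 2005.
\bibitem{kumar} S. Kumar, S. P. Dash, and G. C. Alexandropoulos, ``Performance analysis of one- and two-way DV-QKD with MIMO FSO communication systems,'' arXiv:2511.05173.
\bibitem{shaari} J. Shaari, I. Bahari, and S. Ali, ``Decoy states and two way quantum key distribution schemes,'' \emph{Opt. Commun.}, vol. 284, pp. 697--702, 2011.
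\bibitem{kumar2} S. Kumar, S. P. Dash, and G. C. Alexandropoulos, ``Performance analysis of entanglement swapping DV-QKD over MIMO FSO channels,'' arXiv:2611.10743.
\bibitem{kovalenko} O. Kovalenko \emph{et al.}, ``Frequency multiplexed entanglement for continuous-variable quantum key distribution,'' arXiv:2110.14506.
\bibitem{sahu} S. Sahu, A. Lawey, and M. Razavi, ``Continuous variable quantum key distribution in multiple-input multiple-output settings,'' arXiv:2308.11320.
\bibitem{ghalaii} M. Ghalaii, A. Q. Lawey, and M. Razavi, ``Finite-key analysis for multiple-antenna quantum key distribution with continuous variables,'' arXiv:2611.26066.
\bibitem{grosshans} F. Grosshans \emph{et al.}, ``Quantum key distribution using Gaussian-modulated coherent states,'' \emph{Nature}, vol. 421, pp. 238--241, 2003.
\bibitem{grazioso} F. Grazioso and F. Grosshans, ``Photon-number-splitting-attack resistant quantum key distribution protocols without sifting,'' arXiv:1306.6061.
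\bibitem{virtual} F. Grosshans \emph{et al.}, ``Virtual entanglement and reconciliation protocols for quantum cryptography with continuous variables,'' \emph{Quantum Inf. Comput.}, vol. 3, pp. 535--552, 2003.
\bibitem{winick} A. Winick, N. L\"utkenhaus, and P. J. Coles, ``Reliable numerical key rates for quantum key distribution,'' \emph{Quantum}, vol. 2, 77, 2018.
\bibitem{moroder} T. Moroder, M. Curty, and N. L\"utkenhaus, ``Detector decoy quantum key distribution,'' \emph{New J. Phys.}, vol. 11, 045008, 2009.
\bibitem{matsuura} T. Matsuura, K. Maeda, T. Sasaki, and M. Koashi, ``Finite-size security of continuous-variable quantum key distribution with digital signal processing,'' \emph{Nat. Commun.}, vol. 12, 252, 2021.
\bibitem{krs} R. K\"onig, R. Renner, and C. Schaffner, ``The operational meaning of min- and max-entropy,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, pp. 4337--4347, 2009.
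\bibitem{vitanov} A. Vitanov, F. Dupuis, M. Tomamichel, and R. Renner, ``Chain rules for smooth min- and max-entropies,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, pp. 2603--2612, 2013.
\bibitem{renner} R. Renner, ``Security of quantum key distribution,'' Ph.D. dissertation, ETH Zurich, 2005.
\bibitem{sheridan} L. Sheridan and V. Scarani, ``Security proof for quantum key distribution using qudit systems,'' \emph{Phys. Rev. A}, vol. 82, 030301(R), 2010.
\end{thebibliography}
\end{document}
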